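\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.1in,right=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZT}{\mathbb{Z}/2}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Removing the degeneracy of $\ZT$-harmonic 1-forms]{Removing the degeneracy of $\ZT$-harmonic 1-forms without the Nash--Moser theorem}
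\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He and Salm proved that a $\vec k$-nondegenerate $\ZT$-harmonic $1$-form with $N^{-3/2}$ trivial can be made nondegenerate by perturbing the metric. We give a short proof that uses no implicit function theorem and keeps the singular set fixed. The new form comes from a formal power series and one linear Poisson equation, and the new metric is given by an explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

$\ZT$-harmonic $1$-forms were introduced by Taubes \cite{Taubes} to describe limits of divergent sequences of connections in gauge theory. Donaldson \cite{Donaldson} showed that the nondegenerate ones persist when the metric varies. This paper concerns the problem of making a degenerate one nondegenerate.

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge2$, and let $\Sigma\subset M$ be a closed co-oriented submanifold of codimension two, with normal bundle $N$. Let $\MI\to M\setminus\Sigma$ be a flat real line bundle with structure group $\{\pm1\}$ and monodromy $-1$ around the meridians of $\Sigma$. We call $(\Sigma,\MI,\omega)$ a \emph{$\ZT$-harmonic $1$-form} if $\omega$ is a closed and coclosed $\MI$-valued $1$-form whose norm extends continuously to $M$. We write $z$ for a complex normal coordinate and $r=|z|$ for the distance to $\Sigma$.

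\begin{definition}[\cite{HS}]\label{def:k}
The form $\omega$ is \emph{$\vec k$-nondegenerate} if near each component $\Sigma_i$ of $\Sigma$,
\[
\omega=d\Re\bigl(b_i\,z^{k_i+\frac12}\bigr)+o(r^{k_i}),
\]
where $k_i\geq1$ is an integer and $b_i$ is a nowhere vanishing smooth section of $N^{-(k_i+\frac12)}$ over $\Sigma_i$. It is \emph{nondegenerate} if this holds with every $k_i=1$.
\end{definition}

A nondegenerate form can exist only if $N^{-3/2}$ is trivial. The main theorem of He and Salm \cite[Theorem 1.3]{HS} says that for $\vec k$-nondegenerate forms there is no other obstruction. We prove it in the following form.

\begin{theorem}\label{thm:intro}
Suppose that $(\Sigma,\MI,\omega_0)$ is a $\vec k$-nondegenerate $\ZT$-harmonic $1$-form on $(M,g_0)$ and that $N^{-3/2}$ is trivial. Let $K\subset M\setminus\Sigma$ be compact. Then $g_0$ extends to a family of metrics $g_s$, smooth on $[0,1]\times M$, and for every $s\in(0,1]$ there is a nondegenerate $\ZT$-harmonic $1$-form $(\Sigma,\MI,\omega_s)$ on $(M,g_s)$, such that:
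\begin{itemize}
\item[(i)] $\omega_s-\omega_0=du_s$ for a section $u_s$ of $\MI$ with $u_s$ and $du_s$ bounded. In particular, $\omega_s$ and $\omega_0$ have the same class in de Rham cohomology and in $L^2$ cohomology.
\item[(ii)] $g_s=g_0$ and $\omega_s=\omega_0$ on $K$.
\end{itemize}
\end{theorem}

We also recover the more general \cite[Theorem 4.1]{HS}, without the deformation of $\Sigma$ that is allowed there; see Theorem~\ref{thm:main} and Remark~\ref{rem:HS}.

The proof in \cite{HS} chooses the metric first. The $L^2$-harmonic representative for the new metric then acquires a small $z^{1/2}$ term. This term is removed by moving $\Sigma$, using Donaldson's deformation theory and a Nash--Moser theorem whose constants are tracked as $s\to0$. Since then, Sun \cite{Sun} has proved Donaldson's theorem with the Banach implicit function theorem; his result starts from a nondegenerate form. Chen, He and Yan \cite{CHY} obtain nondegenerate forms from $\vec k$-nondegenerate ones by surgery. They assume that $N$ is trivial and that certain winding classes vanish, and they replace $\Sigma_i$ by $2k_i-1$ copies of itself, so their result is different from Theorem~\ref{thm:intro}.

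We choose the form first and the metric last, so that no $z^{1/2}$ term appears. The proof has three steps. First, we take a section $f$ with leading term $\Re(\widetilde Bz^{3/2})$ that is harmonic to infinite order along $\Sigma$. One would like to use $\omega_0+s\,df$ and absorb the error into the metric. This requires dividing by the norm of the form, and the form has new zeros: for example, $d\Re(z^{5/2}+sz^{3/2})$ vanishes at $z=-3s/5$. The second step deals with these zeros. They lie in a shell $s^3<r<s^{a}$, for some $a>0$, where $\Delta f$ is smaller than every power of $s$. One Poisson equation therefore makes $f$ exactly harmonic on the shell, at negligible cost. Third, the remaining error is supported where the form is bounded below by a power of $r$, and there an explicit change of metric removes it.

The second step is the new ingredient. The first is standard \cite{Mazzeo} and appears as \cite[Proposition 3.8]{HS}. The idea of the third, to build the metric from the form, is due to Calabi \cite{Calabi}. It has been applied to two-valued forms in \cite{Chen,CHY,CH}, and in linearized form in \cite[Section 3]{HS}. We prove all three steps below, using only the Riesz representation theorem and interior elliptic estimates.

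\section{\texorpdfstring{$\ZT$}{Z/2}-harmonic 1-forms near the singular set}

In this section we fix notation near $\Sigma$, introduce the families in which all our error terms lie, and invert the angular derivative. Norms, $\nabla$, $\sharp$, $\dv$ and $\Delta=\dv\operatorname{grad}$ refer to $g_0$ throughout.

\subsection{Local expansions}
Fix $\eps\in(0,1)$, smaller than the injectivity radius of $M$ and so small that the normal exponential map identifies the closure of $U=\{r<\eps\}$ with a closed disc bundle in $N$. Put $U^*=U\setminus\Sigma$. Coordinates $t$ on a ball in $\Sigma$ and a unit section of $N$ give coordinates $(t,z)$ on $U$, with $z=re^{i\theta}$. In such a chart $z^{1/2}$ is a section of $\MI\otimes\C$, defined up to sign. A section $b$ of $N^{-(k+\frac12)}$ is the same thing as a section of $\MI\otimes\C$ that has the form $b(t)z^{k+\frac12}$ in every chart. Restricting to the normal discs shows that
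\begin{equation}\label{eq:model}
\bigl|d\Re\bigl(b\,z^{k+\frac12}\bigr)\bigr|\ge c_0\,|b|\,r^{k-\frac12}\qquad(k\geq1),
\end{equation}
with $c_0>0$ independent of $b$.

By \cite{Donaldson}, every $\ZT$-harmonic $1$-form has a \emph{$B$--coefficient}, that is, a smooth section $B$ of $N^{-3/2}$ with
\begin{equation}\label{eq:B}
\omega=d\Re\bigl(Bz^{3/2}\bigr)+o(r).
\end{equation}
For $\vec k$-nondegenerate forms this is immediate from Definition~\ref{def:k}: we have $B=b_i$ on $\Sigma_i$ if $k_i=1$, and $B=0$ on $\Sigma_i$ otherwise.

\subsection{Schwartz families}
The next definition adds a parameter to \cite[Definition 3.1]{HS}.

\begin{definition}
Let $h_s$ be a family of tensor fields on $U^*$, possibly $\MI$-valued, that is smooth on $[0,s_0]\times U^*$. It is \emph{Schwartz} if for all $i,j,p$ we have $|\pa_s^i\nabla^jh_s|\le C_{ijp}\,r^p$ on $[0,s_0]\times U^*$. It is \emph{tempered} if for all $i,j$ such a bound holds for some $p\in\R$. A single tensor field is regarded as a constant family.
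\end{definition}

The product of a tempered family and a Schwartz family is Schwartz. A Schwartz family of ordinary tensor fields, extended by zero, is smooth on $[0,s_0]\times U$.

Fix a smooth function $\chi\colon\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. By the chain rule, $\chi(\kappa s/r^a)$ is tempered for all $\kappa,a>0$. A $\ZT$-harmonic $1$-form $\omega_0$ for $g_0$ is also tempered. Indeed, it is bounded, so interior estimates on balls of radius $r/2$ give $|\nabla^j\omega_0|\le C_jr^{-j}$.

\subsection{Integration along the normal circles}
Let $\rho_\phi$ be the rotation of the normal discs by the angle $\phi$, and let $\pa_\theta$ be its generator. Parallel transport lifts $\rho_\phi$ to $\MI$, and $\rho_{2\pi}^*v=-v$ for every section $v$ of $\MI$. Hence $\pa_\theta$ is invertible on sections of $\MI$ over $U^*$, with inverse
\begin{equation}\label{eq:theta}
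\pa_\theta^{-1}v=-\frac12\int_0^{2\pi}\rho_\phi^*v\,d\phi .
\end{equation}
The rotations are smooth on $\overline U$ and preserve $r$. Therefore $\pa_\theta^{-1}$ is bounded on $L^2$ and preserves Schwartz families. Moreover, $\pa_\theta^{-1}v$ vanishes on every normal circle on which $v$ vanishes.

\section{Schwartz approximations and metric perturbations}

In this section we carry out the three steps described in the introduction, one in each subsection.

\subsection{A formal solution}

\begin{proposition}\label{prop:formal}
For every $\widetilde B\in\Gamma(N^{-3/2})$ there is a tempered section $f$ of $\MI$, supported in $\{r\le\eps/2\}$, such that $\Delta f$ is Schwartz and
\[
f=O(r^{3/2}),\qquad df=d\Re\bigl(\widetilde Bz^{3/2}\bigr)+O(r^{3/2}).
\]
\end{proposition}

\begin{proof}
Write $O_*(r^a)$ for a section whose $j$-th derivative is $O(r^{a-j})$ for every $j$. For $m\in\Z$, let $\MP_m$ be the space of sections of $\MI\otimes\C$ over $U^*$ that in each chart are finite sums of terms
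\[
c(t)\,z^a\bar z^{\,l},\qquad l\in\Z_{\ge0},\quad a+l=m+\tfrac12,
\]
with $c$ smooth. Changes of chart multiply $z$ by a function of $t$, so they preserve this form. Say that a section $H$ has \emph{order $m$} if there are $H_j\in\MP_j$, $j\ge m$, with $H-\sum_{m\le j<p}H_j=O_*(r^{p+\frac12})$ for all $p\geq m$. The $H_j$ are unique by homogeneity, so this condition can be checked in charts.

Write $\Delta=\Delta_\perp+R$, where $\Delta_\perp=4\pa_z\pa_{\bar z}$ is the Euclidean Laplacian of the normal discs. The second order operator $R$ has smooth coefficients, and those of $\pa_z^2$, $\pa_z\pa_{\bar z}$ and $\pa_{\bar z}^2$ vanish at $z=0$. Taylor expansion of the coefficients in $(z,\bar z)$ shows that $RF$ has order $m-1$ for every $F\in\MP_m$. Next,
\[
\Delta_\perp\bigl(z^{a+1}\bar z^{\,l+1}\bigr)=4(a+1)(l+1)\,z^a\bar z^{\,l},
\]
and the constant is nonzero because $a\notin\Z$ and $l\ge0$. Using a partition of unity on $\Sigma$, we see that $\Delta_\perp\colon\MP_{m+1}\to\MP_{m-1}$ is onto.

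Let $F_1=\widetilde Bz^{3/2}\in\MP_1$. Then $\Delta F_1=RF_1$ has order $0$. Suppose that $\Delta(F_1+\dots+F_m)$ has order $m-1$, with first term $H\in\MP_{m-1}$. Choose $F_{m+1}\in\MP_{m+1}$ with $\Delta_\perp F_{m+1}=-H$. Then $\Delta(F_1+\dots+F_{m+1})$ has order $m$. This defines all the $F_m$.

It remains to take a Borel sum. We have $\chi(r/\delta)F_m=O_*(r^{m+\frac12})$ uniformly in $\delta>0$. So we can choose positive numbers $\delta_m\le\eps/4$, tending to zero, such that
\[
\bigl|\nabla^j\bigl(\chi(r/\delta_m)F_m\bigr)\bigr|\le2^{-m}r^{m-j}\qquad(0\le j\le m).
\]
The locally finite sum $F=\sum_{m\geq1}\chi(r/\delta_m)F_m$ then satisfies $F-(F_1+\dots+F_m)=O_*(r^{m+1})$ for every $m$. Hence $\Delta F=O_*(r^{m-1})$ for every $m$, and $F=F_1+O_*(r^{5/2})$. Take $f=\Re F$.
\end{proof}

\subsection{Exact harmonicity on a shell}
Fix $L\ge1$ and $s_0>0$ with $s_0^{1/(2L)}\le\eps/4$. For $s\in[0,s_0]$ define the shell
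\[
\MA_s=\bigl\{s^3<r<s^{1/(2L)}\bigr\}=\bigl\{r^{2L}<s<r^{1/3}\bigr\}.
\]

\begin{proposition}\label{prop:shell}
Let $h$ be a Schwartz section of $\MI$. There is a Schwartz family $w_s$ of sections of $\MI$, supported in $\{r\le\eps/2\}$, such that $\Delta w_s=h$ on $\MA_s$ for every $s\in[0,s_0]$.
\end{proposition}

\begin{proof}
For $v\in C_c^\infty(U^*;\MI)$, formula \eqref{eq:theta} gives the well-known inequality
\[
\|v\|_{L^2}\le C\|\pa_\theta v\|_{L^2}\le C'\|dv\|_{L^2}.
\]
Apply the Riesz representation theorem to the completion of $C_c^\infty(U^*;\MI)$ in the norm $\|dv\|_{L^2}$. This gives a bounded linear operator $G$ on $L^2(U^*;\MI)$ with $\Delta G\psi=\psi$ weakly on $U^*$. If $0<r(x)\le\eps/2$, the ball of radius $r(x)/2$ about $x$ lies in $U^*$. Interior elliptic estimates on this ball, rescaled to unit size, give for smooth $\psi$
\begin{equation}\label{eq:green}
|\nabla^jG\psi|\le C_j\,r^{-j-\frac n2}\,\|\psi\|_{C^{j+1}(U^*)}\qquad\text{on }\{0<r\le\eps/2\}.
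\end{equation}

Put
\[
h_s=\bigl(1-\chi(2s/r^{2L})\bigr)h,\qquad w_s=\chi(s/r^{1/3})\,\chi(4r/\eps)\,Gh_s .
\]
On $\MA_s$ we have $h_s=h$ and $w_s=Gh_s$, so $\Delta w_s=h$ there.

The family $h_s$ is Schwartz and is supported where $r^{2L}\le2s$. Hence $s\mapsto h_s$ is a smooth curve in each $C^j(U^*)$, and $\|\pa_s^ih_s\|_{C^j}=O(s^p)$ for all $i,j,p$. Since $G$ is linear and independent of $s$, \eqref{eq:green} shows that $Gh_s$ is smooth in $(s,x)$ on $\{0<r\le\eps/2\}$, with
\[
|\pa_s^i\nabla^jGh_s|\le C_{ijp}\,s^p\,r^{-j-\frac n2}\qquad\text{for all }i,j,p.
\]
The cutoffs defining $w_s$ are tempered, and on their common support $s\le2r^{1/3}$ and $r\le\eps/2$. There the right-hand side is $O(r^{\frac p3-j-\frac n2})$ with $p$ arbitrary. So $w_s$ is Schwartz.
\end{proof}

\subsection{Perturbation of the metric}

\begin{proposition}\label{prop:metric}
Let $\omega_s$, $s\in[0,s_0]$, be a tempered family of $\MI$-valued $1$-forms on $U^*$ such that $e_s=\dv\omega_s^\sharp$ is Schwartz and $e_0=0$. Let $E\subset[0,s_0]\times U^*$ be relatively closed and invariant under the rotations. Suppose that $e_s=0$ outside $E$, and that $|\omega_s|\ge cr^L$ on $E$ for some $c>0$.

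Then, after decreasing $s_0$, there are metrics $g_s$ on $U^*$ for which $\omega_s$ is coclosed, such that the family $g_s-g_0$ is Schwartz and vanishes at $s=0$ and outside $E$.
\end{proposition}

\begin{proof}
\emph{Step 1: Write the error as a divergence.}
Write the volume density of $g_0$ as $J\mu$, where $\mu$ is a rotation invariant smooth density and $J>0$ is smooth on $\overline U$. Then $\dv(v\,\pa_\theta)=J^{-1}\pa_\theta(Jv)$ for every section $v$ of $\MI$. So the $\MI$-valued vector field
\[
X_s=-J^{-1}\,\pa_\theta^{-1}(Je_s)\;\pa_\theta
\]
satisfies $\dv(\omega_s^\sharp+X_s)=0$. It is Schwartz, and it vanishes at $s=0$ and outside $E$.

\emph{Step 2: Choose the metric.}
On the open set $\{\omega_s\neq0\}$, which contains $E$, put
\[
\nu=\frac{\omega_s^\sharp}{|\omega_s|},\qquad W=\frac{X_s}{|\omega_s|},\qquad\lambda=1+\langle\nu,W\rangle .
\]
At points of $E$, every derivative of $|\omega_s|^{-1}$ and of $\nu$ is bounded by a power of $r^{-1}$. Outside $E$ we have $W=0$. So $W$, extended by zero, is Schwartz. It vanishes at $s=0$, so $|W|\le Cs$, and after decreasing $s_0$ we have $|W|\le\frac12$ and $\lambda\ge\frac12$. Define\footnote{Up to the factor in its second term, this is the BFGS update formula of numerical optimization \cite[Section 6.1]{NW}.}
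\begin{equation}\label{eq:metric}
g_s^{-1}=\lambda^{-1}\,(\nu+W)\otimes(\nu+W)+\lambda^{-\frac1{n-1}}\bigl(g_0^{-1}-\nu\otimes\nu\bigr).
\end{equation}
This is even in $(\nu,W)$, so it is an ordinary tensor. In a $g_0$-orthonormal frame with first vector $\nu$, we have $\nu+W=(\lambda,y)$ for some $y\in\R^{n-1}$, and \eqref{eq:metric} is the matrix
\[
\begin{pmatrix}\lambda&y^{T}\\ y&\lambda^{-1}yy^{T}+\lambda^{-\frac1{n-1}}\mathrm{Id}_{n-1}\end{pmatrix}.
\]
The Schur complement of the entry $\lambda$ is $\lambda^{-1/(n-1)}\mathrm{Id}_{n-1}$, so the matrix is positive definite with determinant $1$. Thus $g_s$ is a metric with the same volume density as $g_0$. The first column shows that the $g_s$-dual of $\omega_s$ is $|\omega_s|(\nu+W)=\omega_s^\sharp+X_s$.

Where $W=0$, formula \eqref{eq:metric} gives $g_s=g_0$. So setting $g_s=g_0$ outside $E$ defines a smooth family on $[0,s_0]\times U^*$, and the last two statements of the previous paragraph hold everywhere. Hence
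\[
-d^*_{g_s}\omega_s=\dv(\omega_s^\sharp+X_s)=0 .
\]
Finally, $g_s-g_0$ is a smooth function of $(\nu,W)$ on the compact set $\{|\nu|=1,\ |W|\le\frac12\}$ over $\overline U$, and this function vanishes when $W=0$. By the chain rule and the bounds above for $\nu$ and $W$, the family $g_s-g_0$ is Schwartz.
\end{proof}

\section{Deformations of \texorpdfstring{$\vec k$}{k}-nondegenerate \texorpdfstring{$\ZT$}{Z/2}-harmonic 1-forms}

In this section we combine the three propositions. We first prove a statement that needs only a polynomial lower bound on $|\omega_0|$, and then deduce Theorem~\ref{thm:intro}.

\begin{theorem}\label{thm:main}
Let $(\Sigma,\MI,\omega_0)$ be a $\ZT$-harmonic $1$-form on $(M,g_0)$ with $B$--coefficient $B_0$, and let $K\subset M\setminus\Sigma$ be compact. Suppose that there are $c>0$, $L\ge1$ and $\widetilde B\in\Gamma(N^{-3/2})$ such that
\begin{itemize}
\item[(a)] $|\omega_0|\ge cr^L$ near $\Sigma$;
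\item[(b)] $|B_0+s\widetilde B|\ge cs$ on $\Sigma$ for all $s\in(0,1)$.
\end{itemize}
Then for some $s_0\in(0,1)$ there are smooth families, indexed by $s\in[0,s_0]$, of metrics $g_s$ on $M$ starting at $g_0$ and of sections $f_s$ of $\MI$, such that:
\begin{itemize}
\item[(i)] $\omega_s=\omega_0+s\,df_s$ is a $\ZT$-harmonic $1$-form for $g_s$, with singular set $\Sigma$ and $B$--coefficient $B_0+s\widetilde B$. In particular, it is nondegenerate for $s>0$.
\item[(ii)] $f_s$ and $df_s$ are bounded, and on $K$ we have $f_s=0$ and $g_s=g_0$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $\eps$ so small that $U\cap K=\emptyset$ and (a) holds on $U$. Let $f$ be given by Proposition~\ref{prop:formal}, and let $w_s$ be given by Proposition~\ref{prop:shell} with $h=\Delta f$. Put
\[
f_s=f-w_s,\qquad\omega_s=\omega_0+s\,df_s,
\]
where $f_s$ is extended by zero outside $U$. The forms $\omega_s$ are closed and tempered. Both $f_s$ and $df_s$ are bounded, and
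\begin{equation}\label{eq:expansion}
\omega_s=d\Re\bigl((B_0+s\widetilde B)z^{3/2}\bigr)+o(r),
\end{equation}
all uniformly in $s$. The error $e_s=\dv\omega_s^\sharp=s(\Delta f-\Delta w_s)$ is Schwartz. It vanishes at $s=0$ and outside the relatively closed, rotation invariant set
\[
E=\bigl\{(s,x)\in[0,s_0]\times U^*:\ r(x)\le\eps/2,\ x\notin\MA_s\bigr\}.
\]

We now bound $|\omega_s|$ from below on $E$. There are two cases. If $s\le r^{2L}$, then $s\le s^{1/2}r^L$, and (a) gives
\[
|\omega_s|\ge cr^L-Cs\ge\bigl(c-Cs^{1/2}\bigr)r^L .
\]
If $r\le s^3$, then $r\le s^{3/2}r^{1/2}$, and \eqref{eq:expansion}, \eqref{eq:model} and (b) give
\[
|\omega_s|\ge c_0c\,sr^{1/2}-Cr\ge\bigl(c_0c-Cs^{1/2}\bigr)sr^{1/2},
\]
where $sr^{1/2}\ge r^{5/6}\ge r^L$. So after decreasing $s_0$, we have $|\omega_s|\ge c'r^L$ on $E$ for some $c'>0$.

Proposition~\ref{prop:metric} now gives metrics $g_s$ on $U^*$ for which $\omega_s$ is coclosed. The difference $g_s-g_0$ is Schwartz and vanishes for $r>\eps/2$. Hence $g_s$, extended by $g_0$, is smooth on $[0,s_0]\times M$. By \eqref{eq:expansion}, $|\omega_s|$ extends continuously by zero over $\Sigma$, so $\omega_s$ is $\ZT$-harmonic for $g_s$.

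Finally, $g_s$ and $g_0$ agree to infinite order along $\Sigma$. They therefore induce the same Hermitian normal bundle, and their normal coordinates agree to infinite order along $\Sigma$. So \eqref{eq:expansion} also holds in the normal coordinates of $g_s$, and the $B$--coefficient of $\omega_s$ is $B_0+s\widetilde B$.
\end{proof}

\begin{remark}\label{rem:HS}
In \cite[Theorem 4.1]{HS}, hypothesis (b) is the same. In place of (a), it is assumed there that $\omega_0\ne0$ on $U^*$ and that $\psi/|\omega_0|$ is Schwartz for every Schwartz section $\psi$ of $\MI$. This implies (a). Indeed, if (a) fails for all $c$ and $L$, there are points $x_j\in U^*$, with $r_j=r(x_j)$, such that $r_{j+1}<r_j/4$ and $|\omega_0(x_j)|<r_j^j$. The balls of radius $r_j/2$ about the $x_j$ are disjoint. Choose sections $\psi_j$ supported in these balls, with $|\psi_j(x_j)|=1$ and $|\nabla^q\psi_j|\le C_qr_j^{-q}$. Then $\psi=\sum_jr_j^j\psi_j$ is Schwartz, but $|\psi|/|\omega_0|>1$ at every $x_j$, a contradiction. Thus Theorem~\ref{thm:main}, after rescaling $s$, gives \cite[Theorem 4.1]{HS} with $\Sigma_s=\Sigma$.
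\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
By Definition~\ref{def:k} and \eqref{eq:model}, there is $c>0$ with $|\omega_0|\ge cr^{k_i-\frac12}$ near each $\Sigma_i$. So (a) holds with $L=\max_ik_i$.

On components with $k_i=1$, the coefficient $B_0$ is nowhere zero, and we put $\widetilde B=0$. On the other components $B_0=0$, and we let $\widetilde B$ be a nowhere vanishing section of the trivial bundle $N^{-3/2}$. Since $\Sigma$ is compact, (b) holds after decreasing $c$.

Apply Theorem~\ref{thm:main}, put $u_s=sf_s$, and rescale the interval $[0,s_0]$ to $[0,1]$.
\end{proof}

\end{document}
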